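\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[round]{natbib}

\declaretheorem[name=Theorem]{theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Inapproximability Proof for Public Signaling in Ad Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider \emph{public signaling} in \emph{Bayesian ad auctions}, where a VCG mechanism observes a state of nature that determines the bidders' valuations and chooses what to announce about it.
Bacchiocchi, Castiglioni, Marchesi, Romano, and Gatti proved that maximizing revenue admits \emph{no} PTAS unless $\mathsf{P}=\mathsf{NP}$, even with \emph{known valuations}.
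We give a simpler proof of this theorem.
It is a direct reduction from MAX-CUT, and its soundness follows by summing a single inequality about three bids.
The hard instances have a uniform prior, identical slots, and binary valuations, with each bidder interested in at most two states.
Then, as a complement, we turn to \emph{single-minded} bidders, who are interested in one state.
For them, we show that one flow LP computes an optimal signaling scheme, where an FPTAS was previously known.
\end{abstract}

\section{Introduction}\label{sec:intro}

Online platforms sell much of their advertising space through \emph{ad auctions}, and they usually know more than the advertisers about the user who will see the ads.
Thus, a platform has to decide how much of this knowledge to share.
Sharing more helps the advertisers identify the users they care about, but it may leave few of them competing for each user.

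The \emph{Bayesian persuasion} framework~\citep{kg} makes this trade-off precise.
The platform's information is a random \emph{state of nature}, and the platform commits to a \emph{signaling scheme}, that is, a rule for drawing a message given the state.
\citet{bcmrg} studied the computation of revenue-maximizing schemes in VCG auctions with several slots, when the message is \emph{public}.
Their starting point, which motivates all of their algorithms, is that the general problem has no PTAS unless $\mathsf{P}=\mathsf{NP}$, even if the mechanism knows the valuations.
In this paper, we look for a simple explanation of this fact.

\subsection{Original Contributions}

Our main contribution is a short proof of the inapproximability theorem of \citet[Theorem~1]{bcmrg}, in its full generality.
We take two copies of a MAX-CUT instance, let the vertices be the states, and put three bidders on each edge: one for either endpoint and one for both.
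A large cut yields a good scheme with two signals.
Conversely, if all cuts are small, a three-case inequality bounds the revenue by a \emph{linear} function of the posterior, whose expectation is the same under every scheme.
The only external result that we use is the standard gap hardness of MAX-CUT.

Then, we show that the problem can be solved exactly in polynomial time with \emph{single-minded} bidders.
Hence, for binary valuations, the complexity changes between one and two states per bidder.
This second result plays no role in the proof of the first.\footnote{Complete proofs of both results are given in the Supplementary Material.}

\subsection{Related Works}

\citet{emek} and \citet{bms} show that, with one slot and known valuations, an optimal scheme is given by a compact LP.
\citet{emek} also prove $\mathsf{NP}$-hardness when the valuations are random.
They too reduce from MAX-CUT, but they rely on the randomness of the valuations, which is not available here.
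Their problem admits an additive PTAS, as shown by \citet{cheng}.

\citet{bcmrg} give what is, as far as we know, the only previous proof of our main theorem.
They reduce from VERTEX COVER in cubic graphs~\citep{ak} and build one auction for each candidate size of the cover.
Each auction has three families of bidders, one of which has a constant valuation calibrated to that size and to the target accuracy.
The analysis selects a good posterior, rounds it to a set of vertices, patches this set into a cover, and bounds the losses of these steps.
From their construction we keep the identical slots, the use of vertices as states, the indicator valuations of vertices and edges, and the two-signal scheme.
We need no calibrated bidders, no enumeration of sizes, no patching, and no bound on the degrees.
Taking two copies of the graph is the usual way of turning a cut into a bisection.
Both proofs depend on the PCP theorem through the problem that they start from.

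Finally, for single-minded bidders, \citet[Theorem~4]{bcmrg} obtain an additive FPTAS by running the ellipsoid method with an approximate dynamic programming oracle.
The posteriors used by our algorithm are those identified in their Lemma~3.
We work with unnormalized probabilities, as in the LP of \citet{emek}, and this removes the need for discretization.
Writing a dynamic program as a flow LP is a classical technique~\citep{mrc}.

\section{Preliminaries}\label{sec:prelim}

We follow the model of \citet{bcmrg}.
A \emph{Bayesian ad auction} has a set $\N$ of $n$ bidders and $m\le n$ slots with click through rates $1\ge\lambda_1\ge\dots\ge\lambda_m\ge\lambda_{m+1}:=0$.
A state is drawn from a set $\Theta$ of size $d$ according to a common prior $\mu\in\Delta_\Theta$, and a click is worth $v_i(\theta)\in[0,1]$ to bidder $i$ in state $\theta$.
The mechanism sees the state and sends a public signal, from which the bidders form a \emph{posterior} $\xi\in\Delta_\Theta$.
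Since VCG is truthful, bidder $i$ bids $\xi^\top v_i$.
If $b_1\ge\dots\ge b_n$ are the sorted bids and $b_{n+1}:=0$, the revenue is
\begin{equation}\label{eq:rev}
\Rev(\xi):=\sum_{j=1}^m j\,(\lambda_j-\lambda_{j+1})\,b_{j+1}.
\end{equation}
In particular, if $\lambda_1=\dots=\lambda_m=1$, then $\Rev(\xi)=m\,b_{m+1}$.

\paragraph{Signaling Schemes as Distributions.}
A signaling scheme specifies a distribution over signals for each state.
It induces a distribution $\gamma$ over posteriors which, by Bayes' rule, satisfies
\begin{equation}\label{eq:mean}
\E_{\xi\sim\gamma}[\xi]=\mu .
\end{equation}
The revenue of the scheme is $\E_{\xi\sim\gamma}[\Rev(\xi)]$, and $OPT$ is the best revenue of any scheme.

\paragraph{Computational Problems.}
We work in the \emph{known valuations} (KV) setting, where the input lists $\mu$, the rates $\lambda_j$, and all the values $v_i(\theta)$.
The goal is to output a scheme with revenue close to $OPT$.
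Hardness in this setting carries over to random valuations, of which known valuations are a special case.

Given a graph $G=(L,E)$, possibly with parallel edges, let $\mc(G)$ be the maximum, over $S\subseteq L$, of the number of edges with exactly one endpoint in $S$.
We use the following standard consequence of the PCP theorem.

\begin{fact}[\citealp{py,almss}]\label{fact:cut}
There is a constant $\varepsilon>0$ such that, given a graph $G=(L,E)$ and an integer $1\le K\le|E|$, it is $\mathsf{NP}$-hard to distinguish between $\mc(G)\ge K$ and $\mc(G)\le K-\varepsilon|E|$.
\end{fact}

\section{The Inapproximability Result}\label{sec:hard}

Our main result is the following:

\begin{restatable}{theorem}{hardness}\label{thm:hard}
Unless $\mathsf{P}=\mathsf{NP}$, there is \textnormal{no} \textnormal{PTAS}, multiplicative or additive, for computing an optimal signaling scheme in the KV setting.
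This holds even if the prior is uniform, all click through rates are $1$, all valuations are in $\{0,1\}$, and each bidder values at most two states.
\end{restatable}

Intuitively, the posterior probability is a budget that the mechanism spends to lift $m+1$ bids up to a price $p$.
The three bidders on an edge bid $a$, $b$, and $a+b$, where $a$ and $b$ are the probabilities of its endpoints.
Spending $p$ on each endpoint lifts three bids, which is $3/2$ bids per endpoint.
Spending $p$ on just one endpoint lifts two bids, and this is the only way to beat the rate $3/2$.
Thus, any gain over that rate comes from the edges cut by the set of states with probability at least $p$.

\section{KV Setting: Exact Algorithm for Single-Minded Bidders}\label{sec:single}

In this section, we address the instances in which each bidder cares about one state only.

\begin{definition}[Single-minded bidders; \citealp{bcmrg}]
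The bidders are \emph{single minded} if $\N$ is split into disjoint, possibly empty groups $\N_\theta$, one per state, and there are numbers $\delta_\theta\in[0,1]$ such that each bidder in $\N_\theta$ has valuation $\delta_\theta$ in state $\theta$ and $0$ in all other states.
\end{definition}

Slicing a posterior at every price level shows that it suffices to use signals under which all positive bids coincide.
Such a signal is described by a set of states, and its revenue per unit of bid depends only on how many bidders are interested in that set.
This number is an integer between $0$ and $n$, so the sets can be encoded as paths in a small acyclic graph.
Formally:

\begin{restatable}{theorem}{single}\label{thm:single}
With known valuations and single-minded bidders, an optimal signaling scheme can be found in polynomial time, by solving an LP with $O(dn)$ variables and constraints.
\end{restatable}

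Binary valuations with one valued state per bidder are single minded.
Hence, the bound of two states in Theorem~\ref{thm:hard} cannot be lowered unless $\mathsf{P}=\mathsf{NP}$.

\begin{thebibliography}{10}

\bibitem[Alimonti and Kann(2000)]{ak}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoretical Computer Science}, 237(1--2):123--134, 2000.

\bibitem[Arora et~al.(1998)]{almss}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
\emph{Journal of the ACM}, 45(3):501--555, 1998.

\bibitem[Bacchiocchi et~al.(2022)]{bcmrg}
F.~Bacchiocchi, M.~Castiglioni, A.~Marchesi, G.~Romano, and N.~Gatti.
Public signaling in Bayesian ad auctions.
In \emph{IJCAI}, pages 39--45, 2022.
Statement numbers refer to arXiv:2201.09728.

\bibitem[Bro Miltersen and Sheffet(2012)]{bms}
P.~Bro Miltersen and O.~Sheffet.
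Send mixed signals: earn more, work less.
In \emph{EC}, 2012. arXiv:1202.1483.

\bibitem[Cheng et~al.(2015)]{cheng}
Y.~Cheng, H.~Y. Cheung, S.~Dughmi, E.~Emamjomeh-Zadeh, L.~Han, and S.-H. Teng.
Mixture selection, mechanism design, and signaling.
In \emph{FOCS}, pages 1426--1445, 2015.

\bibitem[Emek et~al.(2014)]{emek}
Y.~Emek, M.~Feldman, I.~Gamzu, R.~Paes Leme, and M.~Tennenholtz.
Signaling schemes for revenue maximization.
\emph{ACM Transactions on Economics and Computation}, 2(2), 2014. arXiv:1202.1590.

\bibitem[Kamenica and Gentzkow(2011)]{kg}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion.
\emph{American Economic Review}, 101(6):2590--2615, 2011.

\bibitem[Martin et~al.(1990)]{mrc}
R.~K. Martin, R.~L. Rardin, and B.~A. Campbell.
Polyhedral characterization of discrete dynamic programming.
\emph{Operations Research}, 38(1):127--138, 1990.

\bibitem[Papadimitriou and Yannakakis(1991)]{py}
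C.~H. Papadimitriou and M.~Yannakakis.
Optimization, approximation, and complexity classes.
\emph{Journal of Computer and System Sciences}, 43(3):425--440, 1991.

\end{thebibliography}

\clearpage
\appendix
\begin{center}
\LARGE\textbf{Supplementary Material}
\end{center}

\hardness*
\begin{proof}
Let $G=(L,E)$, $K$, and $\varepsilon$ be as in Fact~\ref{fact:cut}, with isolated vertices removed.
The states are the $2|L|$ vertices of two disjoint copies of $G$, and the prior is uniform.
For each of the $2|E|$ edges $\{\theta,\theta'\}$ of the two copies, we create a \emph{triple} of bidders whose valuations are the indicator functions of $\{\theta\}$, $\{\theta'\}$, and $\{\theta,\theta'\}$.
There are $m:=3|E|+K-1<6|E|=n$ slots, all with click through rate $1$.
Thus, $\Rev(\xi)=m\,p(\xi)$, where $p(\xi)$ is the $(m+1)$-th highest bid.
Let $R:=m/|L|$.

\medskip\noindent\textbf{Completeness.}
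Suppose that $S\subseteq L$ cuts at least $K$ edges.
Let $T$ consist of $S$ in the first copy and $L\setminus S$ in the second, and let the signal reveal whether the state is in $T$.
Each of the two posteriors is uniform on a set containing exactly one copy of every vertex.
If an edge of $G$ is cut by $S$, both of its triples have one endpoint in this set, so $2+2$ of its bidders bid $1/|L|$.
Otherwise, one of its triples has both endpoints in the set, so $3$ of its bidders bid at least $1/|L|$.
Hence, at least $3|E|+K=m+1$ bids reach $1/|L|$, and $OPT\ge R$.

\medskip\noindent\textbf{Soundness.}
Suppose that $\mc(G)\le K-\varepsilon|E|$.
Fix a posterior $\xi$, let $p:=p(\xi)$, and call a state $\theta$ \emph{heavy} if $\xi(\theta)\ge p$.
The triple on an edge $\{\theta,\theta'\}$ bids $a:=\xi(\theta)$, $b:=\xi(\theta')$, and $a+b$.
If $N$ of these three bids are at least $p$, then
\begin{equation}\label{eq:key}
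Np\;\le\;\tfrac32\,(a+b)+\tfrac p2\cdot\mathbf 1\{\text{exactly one of $\theta,\theta'$ is heavy}\}.
\end{equation}
Indeed, with two heavy endpoints, $N=3$ and $a+b\ge2p$.
With one, $N=2$ and $a+b\ge p$.
With none, only the bid $a+b$ can reach $p$, so $Np\le a+b$.

Now sum~\eqref{eq:key} over all triples.
At least $m+1=3|E|+K$ bids reach $p$, and the heavy states cut at most $\mc(G)$ edges in each copy.
Writing $W(\xi)$ for the sum of $\xi(\theta)+\xi(\theta')$ over the $2|E|$ edges, we get
\[
(3|E|+K)\,p\le\tfrac32\,W(\xi)+p\,\mc(G),
\qquad\text{and thus}\qquad
(3+\varepsilon)\,|E|\,p(\xi)\le\tfrac32\,W(\xi).
\]
Since $W$ is linear, Equation~\eqref{eq:mean} gives $\E[W(\xi)]=W(\mu)=2|E|/|L|$ under every signaling scheme.
Therefore, every scheme has revenue
\[
m\,\E[p(\xi)]\le\frac{3}{3+\varepsilon}\,R .
\]

The revenue of a given scheme can be evaluated in polynomial time, so any approximation ratio greater than $3/(3+\varepsilon)$ distinguishes the two cases of Fact~\ref{fact:cut}.
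Since $R\ge3|E|/|L|\ge1$, so does any additive error smaller than $\varepsilon/(3+\varepsilon)$.
\end{proof}

\single*
\begin{proof}
Let $\Theta_+=\{\theta_1,\dots,\theta_r\}$ be the set of states with $\delta_\theta>0$.
We may assume that $r\ge1$, since otherwise all schemes have revenue $0$.
Define
\[
n(S):=\sum_{\theta\in S}|\N_\theta|,
\qquad
f(k):=\sum_{1\le j\le\min\{m,\,k-1\}}j\,(\lambda_j-\lambda_{j+1}).
\]
Given a posterior $\xi$ and $t>0$, let $S_t:=\{\theta:\delta_\theta\,\xi(\theta)>t\}\subseteq\Theta_+$.
Exactly $n(S_t)$ bids exceed $t$, so $b_{j+1}=\int_0^\infty\mathbf 1\{n(S_t)\ge j+1\}\,dt$.
By Equation~\eqref{eq:rev},
\begin{equation}\label{eq:layers}
\Rev(\xi)=\int_0^\infty f(n(S_t))\,dt .
\end{equation}

First, we show that $OPT$ is the value of the following LP, which has a variable $y_S$ for each nonempty $S\subseteq\Theta_+$:
\begin{equation}\label{eq:lp}
\max_{y\ge0}\ \sum_S y_S\,f(n(S))
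\quad\text{s.t.}\quad
\sum_{S\ni\theta}y_S=\delta_\theta\,\mu_\theta\quad\forall\theta\in\Theta_+ .
\end{equation}
Given a scheme, let $y_S$ be the expected length of $\{t>0:S_t=S\}$.
Then $\sum_{S\ni\theta}y_S=\E[\delta_\theta\,\xi(\theta)]=\delta_\theta\mu_\theta$.
By~\eqref{eq:layers} and $f(0)=0$, the objective value of $y$ is the revenue of the scheme.

Conversely, given a feasible $y$, create a signal for each $S$ with $y_S>0$.
Let its joint probability with state $\theta$ be $y_S/\delta_\theta$ if $\theta\in S$, and $0$ otherwise.
The states outside $\Theta_+$ send one further signal, under which all bids are $0$.
The constraints of~\eqref{eq:lp} ensure that this defines a signaling scheme.
If the signal of $S$ has total probability $q_S$, then under it $n(S)$ bidders bid $y_S/q_S$ and the others bid $0$.
So, by~\eqref{eq:layers}, it contributes exactly $y_S f(n(S))$ to the revenue.

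It remains to solve~\eqref{eq:lp}.
Build a layered graph from the source $(0,0)$ as follows.
For $i=1,\dots,r$, each node $(i-1,k)$ has a \emph{skip} arc to $(i,k)$ and a \emph{take} arc to $(i,k+|\N_{\theta_i}|)$.
The graph has $O(dn)$ arcs.
Its paths from the source to layer $r$ correspond one-to-one to the sets $S\subseteq\Theta_+$, and the path of $S$ ends at $(r,n(S))$.
Consider nonnegative flows of any value from the source to layer $r$ that put a total of $\delta_{\theta_i}\mu_{\theta_i}$ on the take arcs entering layer $i$, for each $i$.
Among these, maximize $\sum_k f(k)\,x_k$, where $x_k$ is the flow entering $(r,k)$.
This is an LP with $O(dn)$ variables and constraints.

A feasible $y$ gives such a flow with the same objective value, by routing $y_S$ units along the path of $S$.
Conversely, any such flow decomposes in polynomial time into $O(dn)$ weighted paths.
After dropping the path of $\emptyset$, which affects neither the objective nor the take arcs, the weights form a feasible $y$ with the same objective value.
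Thus, an optimal flow gives an optimal $y$ with $O(dn)$ nonzero entries, and hence an optimal signaling scheme.
\end{proof}

\end{document}
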